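\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{All coupling-independent symmetries of trapped two-component Fermi gases}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Equal-mass Fermi gases with zero-range interactions in an isotropic harmonic trap exhibit inter-system degeneracies: for $n_1\ge n_2$, each level of the gas with $n_1+1$ spin-up and $n_2-1$ spin-down atoms reappears in the $(n_1,n_2)$ gas. The operator responsible does not depend on the $s$-wave scattering length $a_s$. We determine all such operators, for all particle numbers. Suppose that a bounded operator converts the dynamics of one trapped gas into that of another, up to an energy offset, at just two values of $a_s$. We prove that it vanishes on the interacting states unless the total particle numbers agree and the offsets are zero, and that it then acts on these states only through the spin and angular momentum projections. Each interacting sector of fixed spin, angular momentum and parity is therefore irreducible, and no two sectors are equivalent. For unequal masses, no such operator connects the interacting states of two different stable gases.
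\end{abstract}

\maketitle

A degeneracy that persists while a coupling constant is varied often points to an operator that commutes with the Hamiltonian for all couplings~\cite{yuzb02}. It is usually much easier to exhibit such an operator than to show that none has been overlooked. The Hubbard model, for example, had been studied for a quarter of a century when Yang introduced the $\eta$-pairing operator, which relates its spectra at different particle numbers~\cite{yang89}. The algebra of all operators that commute with a family of Hamiltonians, its commutant, fixes the complete set of quantum numbers and selection rules. It has been determined for a number of lattice models with independently tunable local terms~\cite{moud23}.

Trapped two-component Fermi gases with zero-range (ZR) interactions have a single coupling constant, the scattering length $a_s$, and a good deal of hidden structure. The non-interacting (NI) gas has an infinite-dimensional symmetry algebra~\cite{beka12}. An SO(2,1) symmetry survives at unitarity~\cite{wern06a}, and infinitely many eigenstates do not feel the interactions at all~\cite{wern06b,endo16}. Daily, Rakshit and Blume~\cite{dail12} found that the spectrum of the $(n_1+1,n_2-1)$ system is contained in that of the $(n_1,n_2)$ system for every $a_s$. They demonstrated these inter-system degeneracies for four to six atoms and traced them, for any number of atoms, to the permutation invariance of an auxiliary Hamiltonian. To our knowledge, it has remained open whether further relations of this kind exist, either within one system or between different systems. For the one-dimensional analog, Harshman observed that the known symmetry group appears to be maximal~\cite{hars14}.

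This paper settles the question in three dimensions. We give a necessary and sufficient condition for a bounded operator to relate two trapped gases independently of $a_s$. The condition holds for all particle numbers and for the ZR Hamiltonian itself, with no extrapolation in the range. The operator is not assumed to be local, to be a differential operator, or to be built from few-body terms. The result contains the degeneracies of Ref.~\cite{dail12} and shows that the symmetry behind them cannot be enlarged.

We set $\hbar$, the atom mass and the trapping frequency to one and remove the center of mass. All systems with $n_1+n_2=n$ are collected in the space $\cH_n$ of antisymmetric spin-1/2 wave functions. The $(n_1,n_2)$ system is the subspace with spin projection $M_S=(n_1-n_2)/2$. In orthonormal Jacobi vectors, the NI Hamiltonian is
\begin{equation}
H_0=\frac12\sum_{a=1}^{n-1}\left(-\nabla_a^2+\vec x_a^{\,2}\right).
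\end{equation}
To describe the interactions we use the coordinates
\begin{equation}
\label{eq_coord}
\vec x=\frac{\vec r_1-\vec r_2}{\sqrt2},\qquad
\vec y_j=\frac{\vec r_1+\vec r_2-2\vec r_j}{\sqrt6},
\end{equation}
where $j=3,\dots,n$ labels the ``spectators'' of the pair $(1,2)$. The ZR Hamiltonian $H(\alpha)$ acts as $H_0$ when no two atoms coincide, and imposes the Bethe-Peierls condition
\begin{equation}
\label{eq_bp}
\sqrt{\nu}\,\langle\chi|\psi\rangle=
\left(\frac{1}{2\pi x}-\alpha\right)\xi+o(1)
\end{equation}
as $x\to0$. Here $\nu=n(n-1)/2$, $\chi$ is the spin singlet of the pair, and $\alpha=1/(\sqrt2\pi a_s)$. The contact amplitude $\xi$ belongs to the space $\cC_n$ of antisymmetric square-integrable functions of the $\vec y_j$ and the spectator spins. Unitarity corresponds to $\alpha=0$, and we put $H(-\infty)=H_0$. Goto's recent stability theorem~\cite{goto26} allows one to define $H(\alpha)$, for every $n$, as a self-adjoint operator with discrete spectrum. The construction and all proofs are given in the supplemental material.

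We begin with the structure that is already known. Let $\cN_n$ be the closed span of the eigenfunctions of $H_0$ that vanish whenever two atoms meet. On $\cN_n$ one has $H(\alpha)=H_0$ for all $\alpha$~\cite{wern06b,endo16}. We call the orthogonal complement $\cK_n$ the space of interacting states. Since Eq.~(\ref{eq_bp}) is invariant under spin rotations and under the spatial group O(3),
\begin{equation}
\label{eq_decomp}
\cK_n=\bigoplus_{\sigma}
\mathbb{C}^{2S+1}\otimes\mathbb{C}^{2L+1}\otimes\cM_{n\sigma},
\end{equation}
and $H(\alpha)$ acts on the last factor only. The label $\sigma=(S,L,\Pi)$ runs over the values of the total spin, orbital angular momentum and parity that occur.

The $(n_1,n_2)$ system contains the sectors with $S\ge|M_S|$. For four atoms, the interacting states of the $(3,1)$ system have $S=1$, while those of the $(2,2)$ system have $S=1$ or $0$. In general, for $n_1\ge n_2$, the spin lowering operator embeds each eigenspace of the $(n_1+1,n_2-1)$ system in the eigenspace of the $(n_1,n_2)$ system with the same energy. This is the result of Ref.~\cite{dail12}.

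Equation~(\ref{eq_decomp}) leaves several possibilities open. A sector $\cM_{n\sigma}$ might split further. Two sectors might be copies of one another, as happens for different $L$ in the hydrogen atom. An operator might also add a pair of atoms at an energy cost that depends on $a_s$, as in $\eta$ pairing. To cover all three, we consider bounded operators $X:\cH_n\to\cH_{n'}$ that satisfy
\begin{equation}
\label{eq_inter}
X\,e^{-iH(\alpha_k)t}=e^{-i[H(\alpha_k)+\Delta_k]t}\,X
\end{equation}
for $k=1,2$ and all $t$, with arbitrary real offsets $\Delta_k$.

\emph{Theorem 1.} Let $n,n'\ge2$ and $-\infty\le\alpha_1<\alpha_2<\infty$, and let $X$ satisfy Eq.~(\ref{eq_inter}).

(a) $X$ maps $\cN_n$ into $\cN_{n'}$ and $\cK_n$ into $\cK_{n'}$.

(b) $X$ vanishes on $\cK_n$ unless $n=n'$ and $\Delta_1=\Delta_2=0$.

(c) If $n=n'$ and $\Delta_1=\Delta_2=0$, then
\begin{equation}
\label{eq_main}
X|_{\cK_n}=\bigoplus_\sigma X_\sigma\otimes 1_{\cM_{n\sigma}},
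\end{equation}
where $X_\sigma$ is a matrix on $\mathbb{C}^{2S+1}\otimes\mathbb{C}^{2L+1}$.

Conversely, every bounded operator of the form (\ref{eq_main}) commutes with $H(\alpha)$ for all $\alpha$, and so does every bounded operator on $\cN_n$ that commutes with $H_0$. The theorem thus gives the full commutant. It also covers the center of mass, since the matrix element of a symmetry between two center of mass eigenstates obeys Eq.~(\ref{eq_inter}) with their energy difference as the offset.

The number two in the hypothesis is optimal, because at a single $\alpha$ every function of $H(\alpha)$ is conserved. One scattering length does suffice under a regularity condition. Suppose that a unitary operator commutes with $H(\alpha)$ and maps the states of finite kinetic and trap energy onto themselves. On these states, $H(\alpha)$ and $H_0$ have the same quadratic form. The operator therefore commutes with $H_0$, and Theorem~1 applies with $\alpha_1=-\infty$.

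The mechanism behind the theorem is as follows. A unitary symmetry induces a unitary operator $Y$ on the contact amplitudes. This operator commutes with the propagator $M(q)$ that takes the gas from one collision to the next in imaginary time $-\ln q$. Three processes contribute to $M(q)$: the second collision involves both, one, or neither of the atoms of the first. In the harmonic trap, their contributions carry the factors
\begin{equation}
(1-q^2)^{-3/2},\qquad (1-q^2/4)^{-3/2},\qquad 1,
\end{equation}
respectively. Terms with different branch points cannot cancel, so $Y$ must respect each process separately. Applied to two successive exchange processes, the same reasoning shows that $Y$ commutes with $\sum_j\exp(-ty_j^2)$ for every $t\ge0$. In other words, a symmetry of the ZR interaction must also be a symmetry of pair-spectator interactions of every range. Classical invariant theory then leaves only Eq.~(\ref{eq_main}).

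The second branch point is fixed by the kinematics of three atoms. For unequal masses it splits into two, located at $q=1+m_\downarrow/m_\uparrow$ and $q=1+m_\uparrow/m_\downarrow$. The two kinds of spectators can then be counted separately, which gives the following result.

\emph{Theorem 2.} Let $m_\uparrow\ne m_\downarrow$, with a common trapping frequency. Consider systems $(n_1,n_2)$ and $(n_1',n_2')$ that contain both species and whose ZR energy forms are bounded below for all $a_s$. A bounded operator between them that satisfies Eq.~(\ref{eq_inter}) vanishes on the interacting states unless $(n_1,n_2)=(n_1',n_2')$ and $\Delta_1=\Delta_2=0$. In that case it has the form (\ref{eq_main}), with $\sigma=(L,\Pi)$ and without the spin factor.

The stability assumption holds, for instance, for the $(3,1)$ and $(2,2)$ systems in an interval of mass ratios around one~\cite{mose17,mose18}. Reference~\cite{dail12} noted that unequal masses break the inter-system degeneracies. Theorem~2 shows that no other $a_s$-independent operator takes over the role of the spin lowering operator, not even at special mass ratios.

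To summarize, spin rotations and spatial O(3) transformations generate all $a_s$-independent symmetries of the interacting states of the trapped equal-mass gas. This has two consequences for protocols that switch back and forth between two scattering lengths. First, there are no hidden selection rules: any two states in the same sector $\cM_{n\sigma}$ are connected with nonzero amplitude by some finite sequence of quenches. Second, the return amplitudes for all such sequences determine $n$, $S$, $L$, $\Pi$ and the state in $\cM_{n\sigma}$, up to a phase. The degenerate partners of Ref.~\cite{dail12} and their rotated copies are thus the only interacting states with good quantum numbers that have identical return amplitudes.

Our theorems classify operators. They do not exclude accidental coincidences between individual levels, or conserved quantities that change with $a_s$ or exist at one $a_s$ only, such as the SO(2,1) Casimir operator. Whether the interacting levels are, for generic $a_s$, exactly $(2S+1)(2L+1)$-fold degenerate remains open.

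\clearpage
\onecolumngrid
\setcounter{secnumdepth}{1}
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\begin{center}
{\large\bf Supplemental material for ``All coupling-independent symmetries of\\ trapped two-component Fermi gases''}
\end{center}

Section~\ref{sec_ham} defines the ZR Hamiltonian, and Sec.~\ref{sec_prop} evaluates the propagator between collisions. Sections~\ref{sec_red}--\ref{sec_group} prove Theorem~1. Section~\ref{sec_mass} proves Theorem~2, and Sec.~\ref{sec_quench} derives the statements about quenches. A \emph{finite state} is a finite linear combination of oscillator eigenfunctions, i.e., a polynomial times the ground state Gaussian. A \emph{shell} is an eigenspace of an oscillator Hamiltonian.

\section{Zero-range Hamiltonian}
\label{sec_ham}

We follow the standard quadratic form construction~\cite{dell94,corr12,posi01}. For $\psi$ in the domain of $H_0$, define
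\begin{equation}
R\psi=\sqrt{\nu}\,\langle\chi|\psi\rangle\big|_{\vec x=0}\in\cC_n .
\end{equation}
By the Sobolev trace theorem, $RH_0^{-s}$ is bounded for $s>3/4$. The range of $R$ is dense, since it contains all smooth amplitudes with compact support away from further coincidences. The kernel of $R$ is dense in the form domain $Q_0$ of $H_0$, since the coincidence planes have codimension three. For $z<0$, it follows that
\begin{equation}
G_z=\left[R(H_0-z)^{-1}\right]^\dagger
\end{equation}
is compact and injective, and that its range meets $Q_0$ only in zero.

For a Schwartz function $\xi$, the Skorniakov--Ter-Martirosian (STM) operator $T_z$ is defined by
$\sqrt\nu\,\langle\chi|G_z\xi\rangle=\xi/(2\pi x)-T_z\xi+o(1)$.
It is symmetric, and $T_z-T_{z'}=(z'-z)G_z^\dagger G_{z'}$ is bounded. The energy $\cE_\alpha$ of $\psi=\varphi+G_z\xi$, with $\varphi\in Q_0$, is independent of $z$ and given by
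\begin{equation}
\label{eq_form}
\cE_\alpha[\psi]-z\|\psi\|^2=
\|(H_0-z)^{1/2}\varphi\|^2+\langle\xi|T_z-\alpha|\xi\rangle .
\end{equation}
For fixed $M_S$, this is the usual STM form of the $(n_1,n_2)$ system plus the trap energy.

Theorem~1.1 of Ref.~\cite{goto26} states that the free-space STM form for equal masses is bounded below for all $n_1,n_2\ge1$, on wave functions with regular part in $H^1$ and amplitude in $H^{1/2}$. In our units, the bound is $0$ for $1/a_s\le0$ and $-2n_1n_2/(na_s^2)$ for $a_s>0$. For Schwartz $\xi$, the product of $G_z\xi$ with the center of mass ground state lies in this domain, because it differs from its free-space counterpart by an $H^2$ function. The trap energy is nonnegative. Applying the bound to $\cE_{\alpha+1}[G_z\xi]$, we obtain $T_z-\alpha\ge1$ for all sufficiently negative $z$. Only such $z$ are used below.

From now on, $T_z$ denotes the Friedrichs extension and $Q_T$ its form domain. Equation~(\ref{eq_form}) then defines a closed form on $Q=Q_0+G_zQ_T$, a space that depends on neither $\alpha$ nor $z$. The associated self-adjoint operator is $H(\alpha)$. We write $\Gamma\psi=\xi$ for the contact amplitude of $\psi\in Q$, so that $\ker\Gamma=Q_0$. Inserting into Eq.~(\ref{eq_form}), one verifies Krein's formula and its consequence for the amplitude,
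\begin{align}
\label{eq_krein}
[H(\alpha)-z]^{-1}&=(H_0-z)^{-1}+G_z(T_z-\alpha)^{-1}G_z^\dagger ,\\
\label{eq_krein2}
\Gamma\,[H(\alpha)-z]^{-1}&=(T_z-\alpha)^{-1}R\,(H_0-z)^{-1}.
\end{align}
The resolvent is compact, so the spectrum is discrete.

The space $\cN_n$ is spanned by the eigenfunctions of $H_0$ with $R\psi=0$. These are annihilated by $G_z^\dagger$, so $H(\alpha)=H_0$ on $\cN_n$. Because $\chi$ is a singlet, $R$, $G_z$ and $T_z$ intertwine the actions of ${\rm SU}(2)\times{\rm O}(3)$. This proves Eq.~(\ref{eq_decomp}), the spectral inclusion, and the converse of Theorem~1.

\section{Propagator between collisions}
\label{sec_prop}

Let $h$ be the oscillator Hamiltonian on $\cC_n$, i.e., $H_0$ without the Jacobi vector $\vec x$. For $q=e^{-\tau}$ with $\tau>0$, define the bounded operator
\begin{equation}
\label{eq_mdef}
M(q)=\left(Rq^{H_0/2}\right)\left(Rq^{H_0/2}\right)^\dagger
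=\nu\,\langle\delta\chi|\,q^{H_0}{\cal A}\,|\delta\chi\rangle .
\end{equation}
Here $\delta=\delta(\vec x)$, ${\cal A}$ is the projector on antisymmetric states, and the bracket refers to $\vec x$ and the spins of the pair. From $0\le{\cal A}\le1$ and Mehler's formula,
\begin{equation}
\label{eq_mbound}
0\le M(e^{-\tau})\le\nu\,(2\pi\sinh\tau)^{-3/2}\le\nu\,(2\pi\tau)^{-3/2}.
\end{equation}

The state $\delta\chi\xi$ is antisymmetric in the pair and in the spectators. We may thus replace $\nu{\cal A}$ by
$1-\sum_j(P_{1j}+P_{2j})+\sum_{j<k}P_{1j}P_{2k}$,
where the $P$'s exchange both positions and spins. The terms $P_{1j}$ and $P_{2j}=P_{12}P_{1j}P_{12}$ contribute equally. The spin part of $P_{1j}$ is $(1+\vec\sigma_1\cdot\vec\sigma_j)/2$, whose average in $\chi$ is $1/2$. Together, the two terms therefore amount to one purely spatial exchange of atoms $1$ and $j$.

The vectors $\vec x$ and $\vec y_j$ are the components of the configuration along unit vectors $e$ and $f_j$ of the $(n-1)$-dimensional Jacobi space. By Eq.~(\ref{eq_coord}), $e\cdot f_j=0$, and $\gamma_{jk}=f_j\cdot f_k$ equals $\gamma=1/3$ for $j\ne k$. The spatial exchange of $1$ and $j$ is the reflection
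\begin{equation}
\label{eq_refl}
e\to c\,e-\sqrt{1-c^2}\,f_j,\qquad f_j\to-\sqrt{1-c^2}\,e-c\,f_j ,
\end{equation}
with $c=1/2$; it fixes all directions orthogonal to $e$ and $f_j$. We keep the symbols $c$ and $\gamma$, since only $0<c,\gamma<1$ will matter.

Let $b$ denote the oscillator lowering operators, $N$ the number of quanta, and $|u\rangle=e^{u\cdot b^\dagger}|0\rangle$ with real $u$. The \emph{kernel} $\langle u|O|v\rangle$ generates the matrix elements of an operator $O$ between finite states. We write $\vec b_j$ and $\vec u_j$ for the components along $f_j$ and define
\begin{equation}
J(\lambda,\beta)=\sum_{j=3}^n J_j,\qquad
J_j=e^{\lambda\,\vec b_j^{\dagger2}/2}\;\beta^{\,\vec b_j^\dagger\cdot\vec b_j}\;e^{\lambda\,\vec b_j^{\,2}/2}.
\end{equation}
The kernel of $J_j$ is
\begin{equation}
\label{eq_jkernel}
\exp\left[u\cdot v+(\beta-1)\,\vec u_j\cdot\vec v_j+\frac{\lambda}{2}\left(u_j^2+v_j^2\right)\right].
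\end{equation}
Hence $J(\lambda,\beta)$ is defined as a form on finite states for all $\lambda$ and $\beta$, and its matrix elements are polynomials in these two variables.

We need a single Gaussian integral. If an overbar denotes the average over independent standard normal vectors $\vec w,\vec w'\in\mathbb{R}^3$, then for $|\kappa|<1$
\begin{equation}
\label{eq_gauss}
\overline{\exp\left(\vec A\cdot\vec w+\vec B\cdot\vec w'+\kappa\,\vec w\cdot\vec w'\right)}
=(1-\kappa^2)^{-3/2}\exp\frac{\vec A^{\,2}+\vec B^{\,2}+2\kappa\,\vec A\cdot\vec B}{2(1-\kappa^2)} .
\end{equation}
In the mode $e$, the delta function is $\pi^{-3/4}e^{-\vec b^{\dagger2}/2}|0\rangle=\pi^{-3/4}\,\overline{e^{i\vec w\cdot\vec b^\dagger}}|0\rangle$. For a spatial permutation $P$, the kernel of $\langle\delta|q^NP|\delta\rangle$ is therefore
\begin{equation}
\pi^{-3/2}\,\overline{\exp\left[q\,(u+i\vec w\,e)\cdot P(v+i\vec w'e)\right]},
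\end{equation}
to which Eq.~(\ref{eq_gauss}) applies with $\kappa=-q\,e\cdot Pe$.

For $P=1$ the result is $\pi^{-3/2}(1-q^2)^{-3/2}e^{q\,u\cdot v}$. For a double exchange, $\kappa=0$ and the exponent is a polynomial in $q$. For the reflection (\ref{eq_refl}), we have $\kappa=-cq$, $\vec A=-iq\sqrt{1-c^2}\,\vec v_j$ and $\vec B=-iq\sqrt{1-c^2}\,\vec u_j$. Extracting a factor $q^{N/2}$ on each side, which divides $u$ and $v$ by $\sqrt q$, we find
\begin{equation}
\label{eq_m}
M(q)=\left(\frac q\pi\right)^{3/2}q^{h/2}
\left[\frac{1}{(1-q^2)^{3/2}}-\frac{J(\lambda_q,\beta_q)}{(1-c^2q^2)^{3/2}}+B(q)\right]q^{h/2},
\end{equation}
where
\begin{equation}
\label{eq_lb}
\lambda_q=-\frac{(1-c^2)\,q}{1-c^2q^2},\qquad
\beta_q=-\frac{c\,(1-q^2)}{1-c^2q^2}.
\end{equation}
The term $B(q)$ collects the double exchanges. Its matrix elements between finite states are holomorphic for ${\rm Re}\,q>0$.

As a check, consider the lowest $1^+$ state of four atoms, with amplitude proportional to $\vec y_3\times\vec y_4$. The spectators form a spin triplet, so $B$ does not contribute, and the bracket in Eq.~(\ref{eq_m}) tends to $1+\frac12+\frac12=2$ as $q\to0$. The first-order energy shift is thus twice that of the two-body ground state, or $4(2\pi)^{-1/2}a_s$. This is the value tabulated in Ref.~\cite{dail12}.

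Equation~(\ref{eq_m}) gives $(2\pi\tau)^{3/2}\langle\xi|M(e^{-\tau})|\xi\rangle\to\|\xi\|^2$ as $\tau\to0$ for finite states, and Eq.~(\ref{eq_mbound}) extends this to all $\xi\in\cC_n$. Since
$\|G_z\xi\|^2=\int_0^\infty\tau e^{z\tau}\langle\xi|M(e^{-\tau})|\xi\rangle\,d\tau$,
dominated convergence yields
\begin{equation}
\label{eq_norm}
\lim_{z\to-\infty}2\pi\sqrt{-2z}\;\|G_z\xi\|^2=\|\xi\|^2 .
\end{equation}

\section{Reduction to the contact amplitudes}
\label{sec_red}

We work on $\cH=\cH_n\oplus\cH_{n'}$ and define $\cC$, $\cN$, $\cK$ and all operators as direct sums. Let $\Theta$ be the projector on the second summand, in $\cH$ as well as in $\cC$. Viewed as an off-diagonal block, $X$ commutes with the two unitary groups generated by $H(\alpha_k)+\Delta_k\Theta$. Their commutant is a von Neumann algebra and is spanned by its unitary elements. It therefore suffices to analyze a unitary $U$ that commutes with both groups. Such a $U$ preserves both quadratic forms and their domains. The passage from $U$ to the contact amplitudes is in the spirit of the Weyl function theory of self-adjoint extensions~\cite{derk91}.

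We first treat the offsets. If $\alpha_1$ is finite, $U$ preserves the difference of the two forms,
\begin{equation}
\label{eq_diff}
d[\psi]=(\alpha_2-\alpha_1)\|\Gamma\psi\|^2+(\Delta_1-\Delta_2)\|\Theta\psi\|^2,\qquad\psi\in Q .
\end{equation}
The first term is nonnegative and vanishes on the dense set $Q_0$. The second term is thus the lower limit of $d[\psi']$ as $\psi'\to\psi$ in $\cH$, and $U$ preserves the two terms separately. If $\alpha_1=-\infty$, the two forms differ on $Q_0$ by the second term alone. In either case, $\Delta_1\ne\Delta_2$ forces every $U$ to commute with $\Theta$, and then $X=0$. We may therefore assume $\Delta_1=\Delta_2=\Delta$. We absorb $\Delta\Theta$ into $H_0$, $H(\alpha)$ and $h$. Equations~(\ref{eq_form})--(\ref{eq_krein2}), (\ref{eq_m}) and (\ref{eq_norm}) keep their form.

Next we show that
\begin{equation}
\label{eq_iso}
\|\Gamma U\psi\|=\|\Gamma\psi\|,\qquad\psi\in Q .
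\end{equation}
For finite $\alpha_1$ this has just been proved. For $\alpha_1=-\infty$, $U$ preserves $Q$ and $Q_0$. It then preserves $G_zQ_T$, which is the orthogonal complement of $Q_0$ for the scalar product (\ref{eq_form}) at $\alpha=\alpha_2$. Let $\psi=\varphi+G_z\xi$. Since $U\varphi\in Q_0$, we have $UG_z\xi=G_z\xi'$ with $\xi'=\Gamma U\psi$, which does not depend on $z$. Hence $\|G_z\xi'\|=\|G_z\xi\|$ for all sufficiently negative $z$, and Eq.~(\ref{eq_norm}) gives Eq.~(\ref{eq_iso}).

The rule $Y\Gamma\psi=\Gamma U\psi$ now defines an isometry of $Q_T$ onto itself, and thus a unitary operator $Y$ on $\cC$. Moreover, $U$ preserves $\cE_\alpha=\cE_{\alpha_2}+(\alpha_2-\alpha)\|\Gamma\cdot\|^2$ for every $\alpha$, so it commutes with every $H(\alpha)$. We let $\alpha\to-\infty$ in Eq.~(\ref{eq_krein}), and in Eq.~(\ref{eq_krein2}) multiplied by $-\alpha$. Since $-\alpha(T_z-\alpha)^{-1}\to1$ strongly,
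\begin{equation}
\label{eq_y}
UH_0=H_0U,\qquad RU=YR,\qquad YM(q)=M(q)Y .
\end{equation}
The third relation follows from the first two and Eq.~(\ref{eq_mdef}). The first two also give $U\cN=\cN$ and hence $U\cK=\cK$, which proves part (a) of Theorem~1.

To return from $Y$ to $U$ we use the following observation.

\emph{Lemma 1.} Let $Z$ be a bounded operator that commutes with $H_0$, maps $\cK$ into $\cK$, and satisfies $RZ=0$ on finite states. Then $Z$ vanishes on $\cK$.

\emph{Proof.} The space $\cK$ is spanned by eigenfunctions of $H_0$, and $Z$ maps each of them into $\cN\cap\cK=\{0\}$. $\square$

In particular, suppose that $Y$ commutes with $\Theta$. Lemma~1 with $Z=[U,\Theta]$ then shows that the off-diagonal blocks of $U$ vanish on $\cK$. To prove part (b), it is thus enough to show that $Y$ commutes with $\Theta$ whenever $n\ne n'$ or $\Delta\ne0$.

\section{Separation of the exchange processes}
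\label{sec_sep}

\emph{Lemma 2.} $Y$ commutes with $h$ and with multiplication by $F_t=\sum_j\exp(-t\,y_j^2)$ for every $t\ge0$.

\emph{Proof.} We say that $Y$ preserves a form $O$ if $\langle Y\xi|O|Y\eta\rangle=\langle\xi|O|\eta\rangle$. We use one elementary fact three times. Let $f$ and $g$ be meromorphic near $q_0>0$, and suppose that
\begin{equation}
\label{eq_branch}
(1-q^2/q_0^2)^{-3/2}f(q)+g(q)=0
\end{equation}
for real $q$ just below $q_0$. Then $f=g=0$, because continuation around $q_0$ changes the sign of the first term only.

\emph{Direct term.} Let $W$ be the image under $R$ of the finite states of $\cH$. It consists of finite states. It is dense in $\cC$, because the finite states are a core for $H_0$ and $R$ has dense range. Equation~(\ref{eq_y}) gives $YW=W$. For $\xi,\eta\in W$, we can therefore insert Eq.~(\ref{eq_m}) on both sides of $\langle Y\xi|M(q)|Y\eta\rangle=\langle\xi|M(q)|\eta\rangle$. The exchange terms are holomorphic near $q=1$, so Eq.~(\ref{eq_branch}) with $q_0=1$ shows that $Y$ preserves $q^h$ on $W$. By density, $Y$ commutes with $h$. In particular, $Y$ maps the set of all finite states of $\cC$ onto itself.

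\emph{One exchange.} It follows that, for $0<q<1$, $Y$ preserves the sum of the last two terms in the bracket of Eq.~(\ref{eq_m}) on all finite states. We continue this identity along the real axis and apply Eq.~(\ref{eq_branch}) with $q_0=1/c$. Hence $Y$ preserves $J(\lambda_q,\beta_q)$.

\emph{Two successive exchanges.} Fix $0<q<1$ and abbreviate $\lambda=\lambda_q$, $\beta=\beta_q$ and $J=J(\lambda,\beta)$. Since $0<|\lambda|<1$, $J$ maps each finite state $\eta$ to a normalizable state, and $JY\eta=YJ\eta$. Thus $Y$ preserves the form $\zeta^{-h/2}J\zeta^hJ\zeta^{-h/2}$ for $0<\zeta<1$. Constants in $h$ cancel in this expression, so $h$ may be replaced by $N$.

Using $e^{\lambda\vec b_j^{\,2}/2}=\overline{e^{\sqrt\lambda\,\vec w\cdot\vec b_j}}$, we write the kernel of $J_j\zeta^NJ_k$ as
\begin{equation}
e^{\lambda(u_j^2+v_k^2)/2}\;
\overline{\exp\left[\zeta\,(u'+\sqrt\lambda\,\vec w\,f_j)\cdot(v'+\sqrt\lambda\,\vec w'f_k)\right]},
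\end{equation}
where $u'=u+(\beta-1)\vec u_jf_j$ and $v'=v+(\beta-1)\vec v_kf_k$. Equation~(\ref{eq_gauss}) applies with $\kappa=\zeta\lambda\gamma_{jk}$. For $j=k$ we have $\vec A=\zeta\sqrt\lambda\,\beta\,\vec v_j$ and $\vec B=\zeta\sqrt\lambda\,\beta\,\vec u_j$. After $u$ and $v$ are divided by $\sqrt\zeta$, these terms again have the form (\ref{eq_jkernel}). We obtain
\begin{equation}
\label{eq_jj}
\zeta^{-h/2}J\zeta^hJ\zeta^{-h/2}=
\frac{J(\tilde\lambda,\tilde\beta)}{(1-\zeta^2\lambda^2)^{3/2}}
+\frac{B'(\zeta)}{(1-\gamma^2\zeta^2\lambda^2)^{3/2}},
\end{equation}
with
\begin{equation}
\tilde\lambda=\frac\lambda\zeta\left(1+\frac{\zeta^2\beta^2}{1-\zeta^2\lambda^2}\right),\qquad
\tilde\beta=\frac{\beta^2}{1-\zeta^2\lambda^2}.
\end{equation}
The form $B'$ collects the terms with $j\ne k$. Its matrix elements are rational in $\zeta$, with poles at most at $0$ and $\pm1/(\gamma\lambda)$. Since $\gamma<1$, the second term of Eq.~(\ref{eq_jj}) is holomorphic near $\zeta=1/|\lambda|$. Continuing to this point and applying Eq.~(\ref{eq_branch}), we conclude that $Y$ preserves $J(\tilde\lambda,\tilde\beta)$ for all $0<q,\zeta<1$.

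\emph{Arbitrary parameters.} For finite states $\xi$ and $\eta$, consider the polynomial
\begin{equation}
p(\lambda,\beta)=\langle Y\xi|J(\lambda,\beta)|Y\eta\rangle-\langle\xi|J(\lambda,\beta)|\eta\rangle .
\end{equation}
It vanishes at all points $(\tilde\lambda,\tilde\beta)$. Suppose that $p\ne0$, and let $p_0(\beta)$ be the coefficient of its highest power of $\lambda$. As $\zeta\to0$ at fixed $q$, we have $|\tilde\lambda|\to\infty$ and $\tilde\beta\to\beta_q^2$, so $p_0(\beta_q^2)=0$. By Eq.~(\ref{eq_lb}), $\beta_q^2$ fills the interval $(0,c^2)$. Hence $p_0=0$, a contradiction. Thus $Y$ preserves $J(\lambda,\beta)$ for all $\lambda$ and $\beta$.

Finally, a Gaussian integration shows that the kernel of $\exp(-t\,y_j^2)$ has the form (\ref{eq_jkernel}), and that
\begin{equation}
F_t=(1+t)^{-3/2}\,J\!\left(-\frac{t}{1+t},\frac1{1+t}\right).
\end{equation}
Since $F_t$ is bounded and the finite states are dense, $Y$ commutes with $F_t$. $\square$

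The function $F_0$ counts the spectators: $F_0=n-2+(n'-n)\Theta$. If $n\ne n'$, $Y$ therefore commutes with $\Theta$. If $n=n'=2$, then $\cC_n$ is one-dimensional and $h=\Delta\Theta$. For $\Delta\ne0$, $Y$ again commutes with $\Theta$, and for $\Delta=0$ it trivially has the form (\ref{eq_yfinal}) below. It remains to treat $n=n'\ge3$.

\section{Group theoretical analysis}
\label{sec_group}

We now have $\cC=\mathbb{C}^2\otimes\cC_n$, where $\mathbb{C}^2$ labels the two copies. The plan is to show that $Y$ commutes with all polynomial differential operators that are invariant under ${\rm O}(3)\times S_{n-2}$, and then to use the duality between a group and its invariant operators~\cite{weyl,howe89}. The idea of generating invariant differential operators from invariant functions and constant coefficient operators is familiar from Ref.~\cite{leva95}.

\emph{Invariant functions.} Since $Y$ commutes with $h$, it preserves the Schwartz space, which is the common domain of all powers of $h$. There it commutes with the double commutator
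\begin{equation}
\label{eq_ftt}
-[[h,F_t],F_{t'}]=\nabla F_t\cdot\nabla F_{t'}
=4tt'\sum_{j,k}\gamma_{jk}\;\vec y_j\cdot\vec y_k\;e^{-ty_j^2-t'y_k^2}.
\end{equation}
For $t,t'>0$ this is a bounded function, so $Y$ commutes with it on all of $\cC$.

Let $\Omega$ be the open region $y_3<y_4<\dots<y_n$, where $y_j=|\vec y_j|$. Its images under $S_{n-2}$ are disjoint and cover the configuration space up to a null set. By antisymmetry, $\cC$ can be identified with the space of all square-integrable functions on $\Omega$ with spin and copy indices.

The values of the $F_t$ at a point of $\Omega$ determine the ordered lengths $y_j$. These are distinct, so the exponentials in Eq.~(\ref{eq_ftt}) are linearly independent functions of $(t,t')$. Since $\gamma_{jk}\ne0$, the values of the functions (\ref{eq_ftt}) determine all scalar products $\vec y_j\cdot\vec y_k$, and hence the O(3) orbit of the point. By continuity, rational $t$ and $t'$ suffice. A countable family of Borel functions that separates the points of a standard Borel space, here $\Omega/{\rm O}(3)$, generates its Borel sets~\cite{kech95}. Consequently, $Y$ commutes with every bounded O(3)-invariant Borel function on $\Omega$.

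\emph{Differential operators on $\Omega$.} Let ${\cal D}$ be the space of smooth amplitudes with compact support in $\Omega$. Since $Y$ preserves the Schwartz space and commutes with invariant cutoff functions, it preserves ${\cal D}$. Let $\vec x_1,\dots,\vec x_{n-2}$ be orthonormal linear combinations of the $\vec y_j$. On ${\cal D}$, $Y$ commutes with each $\vec x_a\cdot\vec x_b$, and therefore with
\begin{equation}
K=h-\frac12\sum_a x_a^2=-\frac12\sum_a\nabla_a^2+\Delta\Theta .
\end{equation}
It then commutes with
\begin{equation}
[K,[K,\vec x_a\cdot\vec x_b]]=2\,\nabla_a\cdot\nabla_b,\qquad
[K,x_a^2]=-2\,\vec x_a\cdot\nabla_a-3,\qquad
[\nabla_a^2,\vec x_a\cdot\vec x_b]=2\,\vec x_b\cdot\nabla_a\quad(a\ne b).
\end{equation}
In particular, $Y$ commutes with $K+\frac12\sum_a\nabla_a^2=\Delta\Theta$. This completes the proof of part (b), and we set $\Delta=0$ from here on.

By the first fundamental theorem for the orthogonal group, every O(3)-invariant polynomial in a set of vectors is a polynomial in their scalar products~\cite{weyl}. Apply this to the terms of highest degree in the $\vec x_a$ and $\nabla_a$, and use induction on the degree. It follows that $\vec x_a\cdot\vec x_b$, $\vec x_a\cdot\nabla_b$ and $\nabla_a\cdot\nabla_b$ generate all O(3)-invariant differential operators with polynomial coefficients. On ${\cal D}$, $Y$ commutes with all of these.

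\emph{Removal of the cutoff.} Let $A$ be such an operator that is also invariant under permutations of the $\vec y_j$. Then $A$ acts on antisymmetric Schwartz functions $\xi$. Take smooth O(3)-invariant functions $\rho$ and $\rho'$ with compact support in $\Omega$, such that $\rho'=1$ near the support of $\rho$. Since $\rho A=\rho A\rho'$ and $Y$ commutes with $\rho$ and $\rho'$,
\begin{equation}
\rho\,[Y,A]\,\xi=\rho\,[Y,A]\,\rho'\xi=0 .
\end{equation}
As $\rho$ is arbitrary, $Y$ commutes with $A$ on the Schwartz space.

\emph{Multiplicity spaces.} Let $O$ be any linear map from one shell of spatial functions to another, or to itself, that commutes with ${\rm O}(3)\times S_{n-2}$. In the occupation number basis, the operator
\begin{equation}
\sum_{\mu,\mu'}\frac{\langle\mu|O|\mu'\rangle}{\sqrt{\mu!\,\mu'!}}\;b^{\dagger\mu}\,b^{\mu'}
\end{equation}
agrees with $O$ on the initial shell; the multi-indices $\mu'$ and $\mu$ run over the initial and final shells. The average of this operator over the group has the same property and is an invariant polynomial differential operator. Since $Y$ also commutes with the shell projectors, it commutes with every such $O$, extended by zero to the other shells.

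By Schur-Weyl duality, each total spin $S$ of the spectators is paired with one irreducible representation of $S_{n-2}$. Antisymmetry requires the spatial function to belong to the conjugate Young diagram. Hence
\begin{equation}
\cC_n=\bigoplus_\sigma\mathbb{C}^{2S+1}\otimes\mathbb{C}^{2L+1}\otimes\cC_{n\sigma},
\end{equation}
where $\cC_{n\sigma}$ is the multiplicity space of an irreducible representation of ${\rm O}(3)\times S_{n-2}$ in the spatial functions. Different $\sigma$ belong to inequivalent representations. The maps $O$ therefore include all matrix units of each $\cC_{n\sigma}$, in a basis adapted to the shells. An operator that commutes with all of them has the form
\begin{equation}
\label{eq_yfinal}
Y=\bigoplus_\sigma Y_\sigma\otimes1_{\cC_{n\sigma}},
\end{equation}
where $Y_\sigma$ is a unitary matrix on $\mathbb{C}^2\otimes\mathbb{C}^{2S+1}\otimes\mathbb{C}^{2L+1}$.

Let $V$ act on $\cH$ by the same matrices $Y_\sigma$, and as the identity for those $\sigma$ that do not occur in $\cC_n$. Then $V$ commutes with $H_0$ and preserves $\cK$. Since $R$ intertwines the actions of ${\rm SU}(2)\times{\rm O}(3)$ and is the same on both copies, $RV=YR=RU$ on finite states. Lemma~1 with $Z=U-V$ gives $U=V$ on $\cK$. Taking linear combinations of such $U$ and extracting the off-diagonal block proves part (c). This completes the proof of Theorem~1.

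\section{Unequal masses}
\label{sec_mass}

For $m_\uparrow\ne m_\downarrow$, we use the mass-scaled positions $\sqrt{m_j}\,\vec r_j$, in which $H_0$ is again an isotropic oscillator. The states are spatial functions that are antisymmetric within each species. Let atom 1 be spin-up and atom 2 spin-down, and put $m_d=m_\uparrow+m_\downarrow$. The unit vector $e$ corresponds to $\vec r_1-\vec r_2$, and $f_j$ to the separation between the center of mass of the pair and atom $j$. The map $R$ is $\sqrt{n_1n_2}$ times the restriction to $\vec x=0$. The constant that relates $\alpha$ to $1/a_s$ depends only on the masses. Section~\ref{sec_ham} applies, with the stability assumption of Theorem~2 in place of Ref.~\cite{goto26}.

In Eq.~(\ref{eq_mdef}), $\nu{\cal A}$ is replaced by $(1-\sum_{j\in\uparrow}P_{1j})(1-\sum_{k\in\downarrow}P_{2k})$, where the sums run over spectators. Each single exchange is again a reflection of the form (\ref{eq_refl}), and each double exchange has $e\cdot Pe=0$. The scalar products are
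\begin{equation}
c_\uparrow=\frac{m_\uparrow}{m_d},\qquad c_\downarrow=\frac{m_\downarrow}{m_d},\qquad
\gamma_{jk}=\sqrt{\frac{m_jm_k}{(m_j+m_d)(m_k+m_d)}}\quad(j\ne k).
\end{equation}
All of them lie strictly between 0 and 1. The bracket in Eq.~(\ref{eq_m}) now contains two exchange terms, one with $c=c_\uparrow$ and a sum over spin-up spectators, the other with $c=c_\downarrow$ and a sum over spin-down spectators. Equation~(\ref{eq_norm}), Sec.~\ref{sec_red} and the treatment of the direct term in Lemma~2 are unchanged.

Since $c_\uparrow\ne c_\downarrow$, Eq.~(\ref{eq_branch}) at the smaller of $1/c_\uparrow$ and $1/c_\downarrow$ shows that $Y$ preserves the two exchange terms separately. The rest of the proof of Lemma~2 applies to each species, because $\gamma_{jk}$ has a single value for all pairs of spectators of that species. Thus $Y$ commutes with both
\begin{equation}
F_t^\uparrow=\sum_{j\in\uparrow}e^{-ty_j^2}\qquad\mbox{and}\qquad
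F_t^\downarrow=\sum_{j\in\downarrow}e^{-ty_j^2}.
\end{equation}
At $t=0$ these functions count the spectators of each species. Hence $Y$ commutes with $\Theta$ unless $(n_1,n_2)=(n_1',n_2')$.

For equal particle numbers we repeat Sec.~\ref{sec_group}, with $S_{n_1-1}\times S_{n_2-1}$ in place of $S_{n-2}$. The region $\Omega$ orders the lengths $y_j$ within each species. The four double commutators (\ref{eq_ftt}) formed from $F^\uparrow$ and $F^\downarrow$ determine all scalar products $\vec y_j\cdot\vec y_k$. As before, $Y$ commutes with $\Delta\Theta$. The permutation group acts on the amplitudes by the sign representation alone, so for $\Delta=0$ Eq.~(\ref{eq_yfinal}) holds with $\sigma=(L,\Pi)$ and no spin factor. Lemma~1 completes the proof of Theorem~2.

\section{Sequences of quenches}
\label{sec_quench}

Let $w$ denote a finite product of operators $e^{-iH(\alpha_k)t}$ with $k\in\{1,2\}$. The spectra are discrete, so each matrix element of $w$ is an almost periodic function of each duration $t$. An identity between such matrix elements that holds for nonnegative durations therefore holds for all real durations. We may thus let $w$ run over a group.

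Let $v\in\cM_{n\sigma}$ be nonzero. The projector on the closed span of the vectors $wv$ commutes with both time evolutions. By Theorem~1(c), it is the identity on $\cM_{n\sigma}$. For every nonzero $v'\in\cM_{n\sigma}$, some sequence of quenches therefore has $\langle v'|w|v\rangle\ne0$.

Finally, let $v\in\cM_{n\sigma}$ and $v'\in\cM_{n'\sigma'}$ be unit vectors with $\langle v|w|v\rangle=\langle v'|w|v'\rangle$ for all $w$. The map $wv\mapsto wv'$ preserves scalar products. It extends to an isometry from $\cM_{n\sigma}$ to $\cM_{n'\sigma'}$ that intertwines both time evolutions. Tensored with any nonzero map between the remaining factors in Eq.~(\ref{eq_decomp}), and extended by zero, it satisfies Eq.~(\ref{eq_inter}). Theorem~1 then gives $n=n'$ and $\sigma=\sigma'$, and shows that $v'$ equals $v$ up to a phase.

\end{document}
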